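\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ansatz}{Bethe Ansatz}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathsf s}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title{A short proof of the six-vertex free energy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Duminil-Copin, Kozlowski, Krachun, Manolescu and Tikhonovskaia on the six-vertex model with $\Delta<1$: the formula for the free energy on the torus, and its expansion when the density of up arrows is close to $1/2$. The Bethe roots are read off from the Perron--Frobenius eigenvector, which allows them to be continued analytically from $\Delta=0$ to every $\Delta<1$. A maximum principle then shows that they condense at rate $1/N$. Both steps work for every even width $N$ and every number $n\le N/2$ of up arrows, including at $\Delta=-1$.
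\end{abstract}

\section{Introduction}

\subsection{Definition of the model}

Let $N$ be even. A \emph{six-vertex configuration} on the torus $(\Z/N\Z)\times(\Z/M\Z)$ orients the edges so that two arrows enter each vertex. A vertex has weight $a$ if its arrows all point right and up, or all point left and down. It has weight $b$ in the two other cases where both lines keep their direction, and weight $c$ in the remaining two cases. The weight of a configuration is the product of its vertex weights.

All rows of vertical edges carry the same number $n$ of up arrows. Write $Z_{N,M}$ for the total weight, $Z^{(n)}_{N,M}$ for the contribution of a given $n$, and
\[
f:=\lim_{N\to\infty}\lim_{M\to\infty}\frac{\log Z_{N,M}}{NM},\qquad
f_N^{(n)}:=\lim_{M\to\infty}\frac{\log Z^{(n)}_{N,M}}{NM}.
\]
Throughout, $a,b>0$ and
\[
\Delta:=\frac{a^2+b^2-c^2}{2ab}<1,
\]
which forces $c>0$. Reversing all arrows exchanges $n$ and $N-n$. A reflection in a vertical axis exchanges $a$ and $b$ and preserves $n$. Finally, $f_N^{(n)}$ is $1$-Lipschitz in $(\log a,\log b,\log c)$ for the supremum norm.

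\subsection{Main results}

Define a number $\zeta>0$, a function $\s$ and an interval $I=(-\iota,\iota)$ by
\[
\begin{array}{c|c|c|c}
 & \zeta & \s(x) & \iota\\ \hline
|\Delta|<1 & \arccos(-\Delta) & \sin x & \infty\\
\Delta=-1 & 1 & x & \infty\\
\Delta<-1 & \operatorname{arccosh}(-\Delta) & \sinh x & \pi/2
\end{array}
\]
There is a unique $\theta\in(0,\pi)$ such that
\begin{equation}\label{eq:param}
a:b:c=\s(\zeta-u):\s(u):\s(\zeta),\qquad u:=\theta\zeta/\pi,
\end{equation}
and $a\ge b$ if and only if $\theta\le\pi/2$. These are the parameters $\zeta,\theta$ of \cite{DKKMT}.

The first theorem is the formula of Lieb \cite{Lieb} and Sutherland \cite{Sut}, as stated in \cite[Theorem 1]{DKKMT}.

\begin{theorem}\label{thm:f}
If $a\ge b>0$ and $\Delta<1$, then
\[
f=\begin{cases}
\displaystyle\log b+\int_\R\frac{\sinh[2(\zeta-u)t]}{\cosh[\zeta t]}\,\frac{\sinh[(\pi-\zeta)t]}{\sinh[\pi t]}\,\frac{dt}{2t}&\text{if }|\Delta|<1,\\[3mm]
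\displaystyle\log b+\int_\R\frac{\sinh[2(1-u)t]}{\cosh t}\,e^{-|t|}\,\frac{dt}{2t}&\text{if }\Delta=-1,\\[3mm]
\displaystyle\log a+u+\sum_{j\ge1}\frac{e^{-j\zeta}}{j}\,\frac{\sinh[2ju]}{\cosh[j\zeta]}&\text{if }\Delta<-1.
\end{cases}
\]
In particular, $f(1,1,1)=\frac32\log\frac43$ and $f(1,1,2)=2\log[2\Gamma(\frac54)/\Gamma(\frac34)]$.
\end{theorem}

The second theorem contains \cite[Theorem 2]{DKKMT}, where $n$ is required to satisfy $n\le N/2-C\min\{\zeta^{-2},(\log N)^2\}$.

\begin{theorem}\label{thm:exp}
If $a,b>0$ and $\Delta<1$, then for all even $N$ and all $n\le N/2$,
\[
f_N^{(n)}=f+O(\tfrac1N)-(1+o(1))
\begin{cases}
\frac14\arccos(\Delta)\,\sin\theta\,\big(1-\frac{2n}N\big)^2&\text{if }-1\le\Delta<1,\\[1mm]
C'(\zeta,\theta)\big(1-\frac{2n}N\big)&\text{if }\Delta<-1,
\end{cases}
\]
where
\[
C'(\zeta,\theta):=\sum_{j\in\Z}\artanh\frac{\sin\theta}{\cosh[\pi^2(j+\frac12)/\zeta]}\in(0,\infty).
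\]
The constant in $O(\frac1N)$ depends only on $a,b,c$, and $o(1)$ tends to $0$, uniformly in $N$, as $n/N\to\frac12$.
\end{theorem}

\subsection{Transfer matrix and the Bethe Ansatz}

Let $V$ be the row-to-row transfer matrix for $n$ up arrows. It is indexed by their positions $x=(x_1<\dots<x_n)$ in $\{1,\dots,N\}$, and $Z^{(n)}_{N,M}=\operatorname{Tr}V^M$. Its entries are non-negative. They are positive on the diagonal and between rows that differ by one step of one arrow. Hence $V$ is primitive, and $f_N^{(n)}=\frac1N\log\Lambda$, where $\Lambda$ is its Perron--Frobenius eigenvalue.

As in \cite{DKKMT}, we start from the following algebraic identity; see \cite[Sections 8.3--8.4]{Bax}. It is the only result on the model that we quote.

\begin{ansatz}
Let $a\neq b$, and let $z_1,\dots,z_n$ be distinct numbers of modulus one such that all the $s_{ij}:=1+z_iz_j-2\Delta z_i$ are non-zero and $z_i^N=(-1)^{n-1}\prod_j s_{ij}/s_{ji}$ for every $i$. Then the vector
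\begin{equation}\label{eq:psi}
\psi(x):=\sum_{\varpi\in\mathfrak S_n}\sgn(\varpi)\prod_{i<j}s_{\varpi(i)\varpi(j)}\prod_{j}z_{\varpi(j)}^{x_j}
\end{equation}
satisfies $V\psi=\Lambda(z)\psi$, where
\begin{gather}
\Lambda(z):=a^N\prod_jL(z_j)+b^N\prod_jM(z_j),\label{eq:Lambda}\\
L(w):=\frac{ab+(c^2-b^2)w}{a(a-bw)},\qquad M(w):=\frac{a^2-c^2-abw}{b(a-bw)}.\nonumber
\end{gather}
\end{ansatz}

This identity does not say that suitable $z_j$ exist, that $\psi\ne0$, or that $\Lambda(z)=\Lambda$.

Put $z_j=e^{i\p(\lambda_j)}$ with $\lambda_j\in I$; the functions $\p$ and $\vartheta$ are defined in Appendix \ref{app:formulae}. By \eqref{eq:scatter}, the equations for the $z_j$ follow from \emph{Bethe's equations}
\begin{equation}\label{eq:BE}
N\p(\lambda_i)-\sum_{j=1}^n\vartheta(\lambda_i-\lambda_j)=2\pi I_i,\qquad I_i:=i-\tfrac{n+1}2,\qquad 1\le i\le n.
\end{equation}
We call a solution \emph{admissible} if $\lambda_1<\dots<\lambda_n$ and $\lambda_{n+1-i}=-\lambda_i$ for every $i$.

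\subsection{Results for Bethe's equations}

\begin{theorem}[Existence and identification]\label{thm:PF}
Let $1\le n\le N/2$. For every $\Delta<1$ there is an admissible solution of \eqref{eq:BE} such that $\Lambda(z)=\Lambda$ for all weights with this value of $\Delta$ and $a>b$. The numbers $\p(\lambda_j)$ are real-analytic functions of $\Delta\in(-\infty,1)$.
\end{theorem}

Set $K:=\vartheta'/2\pi$ and $\xi:=\p'/2\pi$. For $m\in[0,\frac12]$, Proposition \ref{prop:cont} in Appendix \ref{app:cont} provides $q\in[0,\iota]$ and a positive even function $\rho_m$ on $I$ which solve the \emph{continuum Bethe equation}
\begin{equation}\label{eq:cBE}
\rho_m+K*\sigma=\xi,\qquad \int_I\sigma=m,\qquad\text{where }\sigma:=\rho_m\mathbf 1_{|x|\le q}.
\end{equation}
We also write $h:=\rho_m-\sigma$ and $\rho:=\rho_{1/2}$.

\begin{theorem}[Condensation]\label{thm:cond}
Let $\Delta<1$ and $m=n/N\le\frac12$. For every admissible solution of \eqref{eq:BE} and every $g$ with integrable derivative,
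\[
\Big|\frac1N\sum_{j=1}^ng(\lambda_j)-\int_Ig\sigma\Big|\le\frac{C_\Delta}N\,\|g'\|_{L^1(I)},\qquad
C_\Delta:=\begin{cases}3&\text{if }\Delta\le0,\\ \frac{\pi}{4(\pi-\zeta)}&\text{if }0<\Delta<1.\end{cases}
\]
\end{theorem}

\paragraph{Earlier work.}
Yang and Yang \cite{YY1} identified the dominant Bethe vector by deformation from $\Delta=0$, and analysed \eqref{eq:cBE} in \cite{YY2}. Condensation was proved for some values of $\Delta$ by Dorlas and Samsonov \cite{DS}, and for all $\Delta<1$ by Kozlowski \cite{Koz}, who used non-linear integral equations. See \cite{DGHMT} for $\Delta<-1$ and \cite{Gan} for square ice.

The closest work is \cite{DKKMT}, whose outline we keep. There the roots are constructed by Brouwer's theorem and continued by inverting the Jacobian of \eqref{eq:BE}; each step is carried out in three regimes. Further arguments deal with $\Delta=-\infty$ and $\Delta=-1$, the dominance of the sector $n=N/2$ is quoted, and the quadratic term of Theorem \ref{thm:exp} comes from a Wiener--Hopf equation. None of these steps is needed below. We do not address the uniqueness of solutions, the uniformity of $C_\Delta$ as $\Delta\to1$, or the refined error term of \cite[Section 8]{DKKMT}.

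Several ingredients are borrowed. Identity \eqref{eq:RS}, which expresses the symmetric functions of the roots through entries of the eigenvector, is due to Razumov and Stroganov \cite[Section 3]{RS}. Its use to continue the roots in $\Delta$ is the main simplification here, and we have not found it elsewhere. Contraction estimates for the displacement of the roots appear in \cite{DGHMT} and \cite[Section 8]{DKKMT}; our version needs no prior localisation of the roots and still works when $\|K\|_1=1$. Appendix \ref{app:cont} follows \cite{YY2}. The symmetrisation in Section \ref{sec:massless} is modelled on a standard device for finite-size corrections \cite{KBP,DdV}. We claim no novelty for the values of the constants in Theorem \ref{thm:exp}; for $a=b$, compare the first one with the variance of the Gaussian free field in \cite{DKLM}.

\paragraph{Organization.}
Sections \ref{sec:PF} and \ref{sec:cond} prove Theorems \ref{thm:PF} and \ref{thm:cond}, independently of each other. Sections \ref{sec:f} and \ref{sec:exp} deduce Theorems \ref{thm:f} and \ref{thm:exp}. The appendices contain explicit formulae and the solution of \eqref{eq:cBE}.

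\section{Proof of Theorem \ref{thm:PF}}\label{sec:PF}

We use the variables $p_j=\p(\lambda_j)$, which range over $\mathcal D_\Delta:=\{p\in(-\pi,\pi):\cos p>\Delta\}$. Bethe's equations become
\begin{equation}\label{eq:BEp}
Np_i-\sum_j\Theta_\Delta(p_i,p_j)=2\pi I_i,\qquad\text{where }\Theta_\Delta(\p(x),\p(y)):=\vartheta(x-y).
\end{equation}
The set $\{(\Delta,p,p'):\Delta<1,\ p,p'\in\mathcal D_\Delta\}$ is open and contractible. By \eqref{eq:scatter}, $\Theta$ is the continuous argument on this set, vanishing at $p=p'=0$, of
\[
\frac{1+e^{i(p+p')}-2\Delta e^{ip}}{1+e^{i(p+p')}-2\Delta e^{ip'}}.
\]
So $\Theta$ is real-analytic there, also across $\Delta=-1$.

By homogeneity we take $b=1$. For $a>1$, the matrix $V=V_\Delta(a)$ has $c=\sqrt{a^2+1-2a\Delta}>0$ and is analytic in $\Delta\in(-\infty,1)$. Its Perron--Frobenius eigenvalue is simple, so this eigenvalue and the normalised eigenvector are analytic as well.

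\paragraph{Step 1: $\Delta$ near $0$.}
Since $\Theta_0=0$, the solution at $\Delta=0$ is $p_i=2\pi I_i/N\in(-\frac\pi2,\frac\pi2)$. The implicit function theorem extends it to an analytic family $p(\Delta)$ near $0$. This family is ordered by continuity and symmetric by local uniqueness. At $\Delta=0$, the sum \eqref{eq:psi} is a Vandermonde determinant:
\[
\psi(x)=\prod_{i<j}(1+z_iz_j)\prod_{i<j}2\sqrt{-1}\,\sin\frac{\pi(x_j-x_i)}N .
\]
This is a non-zero multiple of a positive vector. For $\Delta$ near $0$, a fixed multiple of $\psi$ therefore has entries of positive real part, and cannot be orthogonal to a positive left eigenvector. So $\psi$ is a Perron--Frobenius eigenvector of $V_\Delta(a)$, and $\Lambda(z)=\Lambda$, for every $a>1$.

\paragraph{Step 2: the roots as zeros of a polynomial.}
Let $y=(1,3,\dots,2n-1)$. For $J\subset\{1,\dots,n\}$, let $y+1_J$ be obtained by adding $1$ to the coordinates in $J$. Since $2n\le N$, this is again a valid row of positions. Applying the identity
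\[
\sum_J(-1)^{|J|}w^{n-|J|}\prod_{j\in J}z_{\varpi(j)}=\prod_j(w-z_j)
\]
to each term of \eqref{eq:psi} gives
\begin{equation}\label{eq:RS}
\sum_J(-1)^{|J|}w^{n-|J|}\,\psi(y+1_J)=\psi(y)\prod_j(w-z_j).
\end{equation}
Let $\varphi_\Delta$ be the Perron--Frobenius eigenvector of $V_\Delta(2)$ with $\varphi_\Delta(y)=1$, and define
\[
P_\Delta(w):=\sum_J(-1)^{|J|}w^{n-|J|}\,\varphi_\Delta(y+1_J).
\]
This monic polynomial is analytic in $\Delta$ on all of $(-\infty,1)$. Moreover $P_\Delta(-1)\ne0$, because $\varphi_\Delta$ is positive. By Step 1 and \eqref{eq:RS}, for $\Delta$ near $0$,
\begin{equation}\label{eq:P}
P_\Delta(w)=\prod_j\big(w-e^{ip_j(\Delta)}\big).
\end{equation}

\paragraph{Step 3: continuation.}
Consider the largest open interval in $(-\infty,1)$ to which $p(\Delta)$ extends as an analytic family of admissible solutions. By the identity theorem, \eqref{eq:P} holds on this interval. Suppose that it has an endpoint $\Delta_*\in(-\infty,1)$. The zeros of $P_\Delta$ converge to those of $P_{\Delta_*}$, none of which is $-1$. So the ordered numbers $p_j(\Delta)$ have limits $p_j^*\in(-\pi,\pi)$, with $\cos p_j^*\ge\Delta_*$.

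We claim that $p_j^*\in\mathcal D_{\Delta_*}$ for all $j$. This is automatic if $\Delta_*\le-1$. If $|\Delta_*|<1$ and the claim fails, then by symmetry some $p_j^*$ equal $\pi-\zeta_*$; say exactly the last $d\ge1$ of them do. Then $\lambda_i\to+\infty$ for $i>n-d$, while the other $\lambda_j$ stay bounded above. Add the last $d$ equations of \eqref{eq:BE}. The terms with $i,j>n-d$ cancel because $\vartheta$ is odd, and the others converge by \eqref{eq:arctan}. We obtain
\[
Nd(\pi-\zeta_*)-d(n-d)(\pi-2\zeta_*)=\pi d(n-d).
\]
This says that $N=2(n-d)$, which contradicts $2n\le N$ and proves the claim.

By continuity of $\Theta$, the vector $p^*$ solves \eqref{eq:BEp} at $\Delta_*$. Its coordinates are distinct because the $I_i$ are. The zeros of $P_{\Delta_*}$ are thus simple, and the $p_j$ extend across $\Delta_*$ as complex-valued analytic functions of the real variable $\Delta$. Their imaginary parts vanish on one side of $\Delta_*$, hence on both. In the same way, \eqref{eq:BEp} and the symmetry persist. The strict ordering and the condition $p_j\in\mathcal D_\Delta$ persist by continuity. This contradicts maximality, so the family is defined on $(-\infty,1)$.

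Finally, for fixed $a>1$, both $\Lambda(z)$ and $\Lambda$ are analytic in $\Delta\in(-\infty,1)$, and they agree near $0$. They therefore agree everywhere. \qed

\section{Proof of Theorem \ref{thm:cond}}\label{sec:cond}

Put $\eps:=\frac1{2N}$ and $\mu:=\frac1N\sum_j\delta_{\lambda_j}$. With $\sgn0=0$, define the following odd functions on $I$:
\begin{align*}
F(x)&:=\eps\sum_j\sgn(x-\lambda_j), & W(x)&:=\frac{\p(x)}{2\pi}-\frac1{2\pi N}\sum_j\vartheta(x-\lambda_j),\\
D(x)&:=F(x)-\int_0^x\sigma, & E&:=K*D.
\end{align*}
The discrepancy $D$ vanishes at $\pm\iota$ and has derivative $\mu-\sigma$, also as a function on the circle $\R/\pi\Z$ when $\Delta<-1$. After an integration by parts, the theorem reduces to
\begin{equation}\label{eq:disc}
A:=\sup D=\sup|D|\le C_\Delta/N.
\end{equation}
By \eqref{eq:cBE}, $W'=\xi-K*\mu=\rho_m-E'$. Integrating from $0$ gives
\begin{equation}\label{eq:key}
F(x)-W(x)=D(x)+E(x)-\int_0^xh .
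\end{equation}
Bethe's equations say exactly that the left side vanishes at every root $\lambda_j$.

\begin{lemma}\label{lem:max}
If $D(y)>0$, then there is a last root $\lambda\le y$, and $D(y)\le\eps-E(\lambda)$.
\end{lemma}

\begin{proof}
To the left of $\lambda_1$ we have $F=-m/2$, hence $D\le0$. So $\lambda$ exists. Since $D$ is non-increasing between roots, $0<D(y)\le D(\lambda+)=D(\lambda)+\eps$. On $[q,\iota)$ we have $D=F-m/2\le0$, so $\lambda<q$ and therefore $\int_0^\lambda h\le0$. Evaluating \eqref{eq:key} at $\lambda$ gives $D(\lambda)\le-E(\lambda)$.
\end{proof}

By Lemma \ref{lem:max}, some root $\lambda$ satisfies $A\le\eps-E(\lambda)$. As $E$ is odd, the root $\lambda_*:=-\lambda$ satisfies
\begin{equation}\label{eq:star}
A-\eps\le E(\lambda_*)\le A\|K\|_1 .
\end{equation}
If $\Delta>0$, then $1-\|K\|_1=2(\pi-\zeta)/\pi$, and \eqref{eq:disc} follows. If $\|K\|_1\le\frac12$, we get $A\le2\eps$.

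In the remaining case $K$ is positive, even and decreasing on $[0,\iota)$, with $\frac12<\|K\|_1\le1$. Choose $\delta$ with $\int_0^{\delta/2}K=\frac14$; note that $\delta<\iota$. For $0\le t\le\delta$, the monotonicity of $K$ gives
\[
\|K-K(\cdot-t)\|_1\le2\int_{-t/2}^{t/2}K\le1,\qquad\text{so that}\qquad E(\lambda_*+t)\ge E(\lambda_*)-A\ge-\eps.
\]
If $y\in[\lambda_*,\lambda_*+\delta]$ and $D(y)>0$, the root given by Lemma \ref{lem:max} lies in $[\lambda_*,y]$. (For $\Delta<-1$, these intervals are arcs of the circle.) Hence $D\le2\eps$ on $[\lambda_*,\lambda_*+\delta]$. If $A>2\eps$, we can now improve \eqref{eq:star} to
\[
A-\eps\le E(\lambda_*)\le A-(A-2\eps)\int_0^\delta K\le A-\tfrac14(A-2\eps).
\]
Thus $A\le6\eps=3/N$. \qed

\section{Proof of Theorem \ref{thm:f}}\label{sec:f}

By homogeneity, take $(a,b,c)=(\s(\zeta-u),\s(u),\s(\zeta))$. Define
\[
\ell(x):=\log|L(e^{i\p(x)})|,\qquad \Phi(m):=\log a+\int_I\ell\sigma .
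\]
By \eqref{eq:ell}, $\|\partial_u\ell\|_1\le2\pi$. As $\sigma$ is bounded uniformly in $m$, the function $\Phi(m)$ is Lipschitz in $\theta$ near $\pi/2$, uniformly in $m$.

\subsection{Passing to the continuum}

Suppose first that $a>b$. For $w=e^{ip}$ with $p\in\mathcal D_\Delta$, expanding the squares gives
\[
|aL(w)|^2-|bM(w)|^2=\frac{(a^2-b^2)\big(c^2+2ab(\cos p-\Delta)\big)}{|a-bw|^2}>0 .
\]
The ratio $\tau$ of the second term of \eqref{eq:Lambda} to the first thus satisfies $|\tau|\le(b/a)^{N-n}$. By Theorem \ref{thm:PF} and an integration by parts,
\begin{equation}\label{eq:exact}
f_N^{(n)}=\Phi(\tfrac nN)-\int_I\ell'D+\frac1N\log|1+\tau|,\qquad|\tau|\le(b/a)^{N/2}.
\end{equation}
This also holds for $n=0$, where $\Lambda=a^N+b^N$ and $D=0$. Since $\ell'$ is integrable, \eqref{eq:disc} yields
\begin{equation}\label{eq:fPhi}
f_N^{(n)}=\Phi(\tfrac nN)+O(\tfrac1N)\qquad\text{uniformly in }0\le n\le N/2.
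\end{equation}

The positive function $G$ of \eqref{eq:G} satisfies $G+K*G=\ell$. Subtracting \eqref{eq:cBE} from $\rho+K*\rho=\xi$ gives $(\rho-\sigma)+K*(\rho-\sigma)=h$. As $K$ is even,
\begin{equation}\label{eq:gap}
\Phi(\tfrac12)-\Phi(m)=\int_I\ell\,(\rho-\sigma)=\int_IGh\ \ge0 .
\end{equation}
Now $\lim_M\frac1{NM}\log Z_{N,M}=\max_{n\le N/2}f_N^{(n)}$, and this equals $\Phi(\frac12)+O(\frac1N)$ by \eqref{eq:fPhi} and \eqref{eq:gap}. Therefore
\[
f=\Phi(\tfrac12)=\log a+\int_I\ell\rho .
\]
This formula extends to $a=b$ by the Lipschitz bounds on $f_N^{(n)}$ and $\Phi$. So do \eqref{eq:gap} and the Fourier formulae below, by monotone convergence as $\theta\uparrow\pi/2$. We may thus keep $a>b$ while computing the integral.

\subsection{Case $-1\le\Delta<1$}

Parseval's identity, with \eqref{eq:rho} and \eqref{eq:ell}, gives
\[
f=\log a+\int_\R\frac{\sinh(2ut)}{\cosh(\zeta t)}\,\widehat\xi(2t)\,\frac{dt}{2t}.
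\]
Fourier inversion of $\ell$ at $0$, with $u$ replaced by $\frac\zeta2-u$, gives
\[
\log\frac ab=\int_\R\sinh[(\zeta-2u)t]\,\widehat\xi(2t)\,\frac{dt}t .
\]
Since $\sinh(2ut)+2\cosh(\zeta t)\sinh[(\zeta-2u)t]=\sinh[2(\zeta-u)t]$, the first two formulae of the theorem follow.

For the weights $(1,1,1)$ we have $\zeta=2\pi/3$ and $u=\pi/3$. With $\chi(v):=v/(e^v-1)$,
\[
f(1,1,1)=\int_0^\infty\frac{\tanh v}{1+2\cosh v}\,\frac{dv}v=\int_0^\infty\frac{\chi(v)-\chi(2v)-\chi(3v)+\chi(4v)}{v^2}\,dv .
\]
An integration by parts and Frullani's formula turn this into
\[
\chi'(0)\,(2\log2+3\log3-4\log4)=\tfrac32\log\tfrac43 .
\]
For $(1,1,2)$, expand $e^{-t}\tanh t=\sum_{j\ge0}e^{-(4j+1)t}(1-e^{-2t})^2$ and apply Frullani's formula to each term:
\[
f(1,1,2)=\int_0^\infty e^{-t}\tanh t\,\frac{dt}t=\sum_{j\ge0}\log\frac{(4j+3)^2}{(4j+1)(4j+5)}=2\log\frac{2\Gamma(\frac54)}{\Gamma(\frac34)} .
\]

\subsection{Case $\Delta<-1$}

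Parseval's identity on the circle gives
\[
\int_I\ell\rho=\frac1\pi\sum_{t\in2\Z}\widehat\ell(t)\widehat\rho(t)=u+\sum_{j\ge1}\frac{e^{-j\zeta}}j\,\frac{\sinh(2ju)}{\cosh(j\zeta)},
\]
which is the third formula. \qed

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

The statement is invariant under $\theta\mapsto\pi-\theta$, so we assume $a\ge b$. As $f_N^{(n)}$ is bounded, we may also assume that $N$ is large and that $m=n/N\ge\frac14$. We first extend \eqref{eq:fPhi} to $a=b$. In view of \eqref{eq:gap}, it then remains to estimate $\int Gh$ as $m\to\frac12$.

\subsection{Equal weights}

When $a=b$, the function $\ell$ is singular at $0$, and $\ell'$ is not integrable.

\begin{lemma}
If $a=b$, then \eqref{eq:fPhi} holds uniformly in $N/4\le n\le N/2$.
\end{lemma}

\begin{proof}
Replace $\theta=\frac\pi2$ by $\frac\pi2-\frac1N$. This changes $f_N^{(n)}$ and $\Phi(m)$ by $O(\frac1N)$, and does not affect the roots. Now $\log(a/b)$ is of order $1/N$, so $|\tau|$ stays away from $1$. By \eqref{eq:exact}, and as $\ell'D$ is even, it suffices to show that $\int_0^\iota\ell'D=O(\frac1N)$.

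Since $\sigma$ is uniformly bounded and $m\ge\frac14$, there is a small $x_0>0$, independent of $n$ and $N$, with $x_0<q$. By \eqref{eq:ell}, $\int_{x_0}^\iota|\ell'|=O(1)$, and on $[0,x_0]$
\[
|\ell'(x)|\le C(x+\tfrac1N)^{-1},\qquad|\ell''(x)|\le C(x+\tfrac1N)^{-2}.
\]
So only $[0,x_0]$ needs attention. There $S:=F-W$ equals $D+E=O(\frac1N)$, by \eqref{eq:key} and \eqref{eq:disc}. We have $E'=K'*D=O(\frac1N)$, hence $E(x)=O(x/N)$. The function $W''=\xi'-K'*\mu$ is uniformly bounded, and $W'(0)=\rho_m(0)-E'(0)$ is bounded below by a positive constant. Consequently,
\[
D(x)=S(x)\,\frac{W'(x)}{W'(0)}+O(x/N).
\]
The error term contributes $O(\frac1N)$ to $\int_0^{x_0}\ell'D$. At each root, $S$ jumps from $-\eps$ to $\eps$. So $S^2$ extends continuously across the roots, with $(S^2)'=-2SW'$ between them, and
\[
\int_0^{x_0}\ell'SW'=-\tfrac12\big[\ell'S^2\big]_0^{x_0}+\tfrac12\int_0^{x_0}\ell''S^2=O(N\cdot N^{-2}).\qedhere
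\]
\end{proof}

In the next two subsections, $m\to\frac12$ and $k:=\int_IK$. By Proposition \ref{prop:cont}, $q\to\iota$ and $\int_Ih=(1+k)(\frac12-m)$.

\subsection{Case $-1\le\Delta<1$}\label{sec:massless}

Write $\bar g(x):=\int_x^\infty g$, and put $H:=\bar h(q)=\frac12(1+k)(\frac12-m)$. The explicit formulae \eqref{eq:rho} and \eqref{eq:G} show that $G(x)\sim2\pi\sin\theta\,\bar\rho(x)$ as $x\to+\infty$. Hence
\begin{equation}\label{eq:Gh}
\int_\R Gh=(1+o(1))\,4\pi\sin\theta\int_q^\infty\bar\rho\,h .
\end{equation}
Integrating the equation $\rho_m=\rho+R*h$ of Proposition \ref{prop:cont} gives, for $x\ge q$,
\[
\bar h(x)=\bar\rho(x)+\int_q^\infty\big[\bar R(x-y)+\bar R(x+y)\big]h(y)\,dy .
\]
Multiply by $h(x)$ and integrate over $x>q$. The left side gives $H^2/2$. Since $R$ is even, $\bar R(t)+\bar R(-t)=\int R=\frac k{1+k}$. Exchanging $x$ and $y$ then shows that the term with $\bar R(x-y)$ gives $\frac k{1+k}H^2/2$. The term with $\bar R(x+y)$ is at most $H^2\int_{2q}^\infty|R|=o(H^2)$ in absolute value. Therefore
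\[
\int_q^\infty\bar\rho\,h=(1+o(1))\frac{H^2}{2(1+k)}=(1+o(1))\,\frac{1+k}8\,(\tfrac12-m)^2 .
\]
Finally, $\frac\pi2(1+k)=\arccos\Delta$. So \eqref{eq:Gh} becomes
\[
\int_\R Gh=(1+o(1))\,\tfrac14\arccos(\Delta)\sin\theta\,(1-2m)^2 .
\]

\subsection{Case $\Delta<-1$}

Here $k=1$, so the non-negative function $h$ has mass $1-2m$. It is supported on $\{q\le|x|\le\frac\pi2\}$, which shrinks to $\{\pm\frac\pi2\}$. Hence $\int_IGh=(1+o(1))\,G(\frac\pi2)(1-2m)$, and $G(\frac\pi2)=C'(\zeta,\theta)$ by \eqref{eq:G}. \qed

\appendix

\section{Formulae and Fourier transforms}\label{app:formulae}

If $\Delta<-1$, functions on $I$ are convolved as functions on $\R/\pi\Z$. We write $\widehat g(t):=\int_Ie^{-itx}g(x)\,dx$, with $t\in\R$ if $\Delta\ge-1$ and $t\in2\Z$ if $\Delta<-1$.

Let $\kappa_\alpha(x):=\frac1\pi\operatorname{Re}\frac{\s'}{\s}(\frac\alpha2+ix)$ for $\alpha>0$, with $\alpha<2\pi$ if $|\Delta|<1$. These functions have standard transforms:
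\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
 & |\Delta|<1 & \Delta=-1 & \Delta<-1\\ \hline
\pi\kappa_\alpha(x) & \dfrac{\sin\alpha}{\cosh2x-\cos\alpha} & \dfrac{2\alpha}{4x^2+\alpha^2} & \dfrac{\sinh\alpha}{\cosh\alpha-\cos2x}\\
\widehat\kappa_\alpha(t) & \dfrac{\sinh[(\pi-\alpha)t/2]}{\sinh[\pi t/2]} & e^{-\alpha|t|/2} & e^{-\alpha|t|/2}
\end{array}
\]
Each $\kappa_\alpha$ has constant sign, and $\|\kappa_\alpha\|_1\le1$. Set
\[
\xi:=\kappa_\zeta,\qquad K:=\kappa_{2\zeta},\qquad\p(x):=2\pi\int_0^x\xi,\qquad\vartheta(x):=2\pi\int_0^xK .
\]
Then $\p$ is an increasing bijection from $I$ to $\mathcal D_\Delta$. We have $K\ge0$ for $\Delta\le0$ and $K\le0$ for $\Delta\ge0$. The integral $k=\int_IK$ equals $1-2\zeta/\pi$ if $|\Delta|<1$, and $1$ otherwise. For $|\Delta|<1$,
\begin{equation}\label{eq:arctan}
\p(x)=2\arctan\big(\tanh x\,\cot\tfrac\zeta2\big),\qquad\vartheta(x)=2\arctan(\tanh x\,\cot\zeta).
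\end{equation}
In all cases,
\[
e^{i\p(x)}=\frac{\s(\frac\zeta2+ix)}{\s(\frac\zeta2-ix)},\qquad e^{i\vartheta(x)}=\frac{\s(\zeta+ix)}{\s(\zeta-ix)}.
\]
For $z=e^{i\p(x)}$ and $z'=e^{i\p(y)}$, the addition formulae give
\begin{equation}\label{eq:scatter}
1+zz'-2\Delta z=\frac{\s(\zeta)\,\s(\zeta+i(x-y))}{\s(\frac\zeta2-ix)\,\s(\frac\zeta2-iy)}\ne0,\qquad
\frac{1+zz'-2\Delta z}{1+zz'-2\Delta z'}=e^{i\vartheta(x-y)}.
\end{equation}

The solution of $\rho+K*\rho=\xi$ is given by
\begin{equation}\label{eq:rho}
\widehat\rho(t)=\frac{\widehat\xi(t)}{1+\widehat K(t)}=\frac1{2\cosh(\zeta t/2)},\qquad\rho(x)=\frac1{2\zeta\cosh(\pi x/\zeta)} .
\end{equation}
If $\Delta<-1$, the last expression is to be summed over the translates $x+\pi\Z$, as is the one in \eqref{eq:G} below.

Let $0<u<\zeta/2$. By \eqref{eq:param} and the addition formulae, $L(e^{i\p(x)})=\s(\frac\zeta2+u+ix)/\s(\frac\zeta2-u-ix)$. Hence
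\begin{equation}\label{eq:ell}
\ell(x)=\log\Big|\frac{\s(\frac\zeta2+u+ix)}{\s(\frac\zeta2-u+ix)}\Big|=\frac\pi2\int_{\zeta-2u}^{\zeta+2u}\kappa_\alpha(x)\,d\alpha,\qquad
\widehat\ell(t)=\frac{2\pi\sinh(ut)}t\,\widehat\xi(t).
\end{equation}
Finally, define
\begin{equation}\label{eq:G}
G(x):=\pi\int_{-u}^u\rho(x+iv)\,dv=\artanh\frac{\sin\theta}{\cosh(\pi x/\zeta)} .
\end{equation}
A shift of contour gives $\widehat G(t)=\frac{2\pi\sinh(ut)}t\widehat\rho(t)$, so that $G+K*G=\ell$.

\section{The continuum Bethe equation}\label{app:cont}

We first check that $\widehat K/(1+\widehat K)$ is the transform of an even integrable function $R$. If $\Delta>0$, then $\|K\|_1<1$, and we take $R=K-K*K+\cdots$. If $\Delta\le0$, the table above gives
\[
\frac{\widehat K(t)}{1+\widehat K(t)}=\widehat\rho(t)\times
\begin{cases}
\widehat\kappa_{\pi\zeta/(\pi-\zeta)}\big((1-\frac\zeta\pi)t\big)&\text{if }-1<\Delta\le0,\\
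\widehat\xi(t)&\text{if }\Delta\le-1.
\end{cases}
\]
So for $\Delta\le0$, $R$ is a convolution of two non-negative integrable functions, and $\|R\|_1=\frac k{1+k}\le\frac12$. In all cases, $g\mapsto g-R*g$ is the inverse of $g\mapsto g+K*g$ on $L^1(I)$.

\begin{proposition}\label{prop:cont}
For every $m\in[0,\frac12]$, there are a unique $q\in[0,\iota]$ and a unique $\rho_m\in L^1(I)$ satisfying \eqref{eq:cBE}. The function $\rho_m$ is even and bounded uniformly in $m$, and
\[
\rho_m\ge\min\{\rho,\xi\}>0,\qquad\rho_m=\rho+R*h,\qquad\int_Ih=(1+k)(\tfrac12-m).
\]
Moreover, $q\to\iota$ as $m\to\frac12$.
\end{proposition}

\begin{proof}
Fix $q\in[0,\iota]$. By the inversion above, the following two equations for $g\in L^1(I)$ are equivalent:
\[
g=\xi-K*(g\mathbf 1_{|x|\le q}),\qquad g=\rho+R*(g\mathbf 1_{|x|>q}).
\]
Use the first if $\Delta>0$ and the second if $\Delta\le0$. In either case the linear part is a positivity-preserving contraction, uniformly in $q$. Its Neumann series gives a unique solution. This solution is even, is at least $\min\{\rho,\xi\}$, and depends continuously on $q$ in $L^1$.

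Let $m(q):=\int_{|x|\le q}g$. Since $\int_I\xi=\frac12(1+k)$, integrating the first equation gives
\[
\int_{|x|>q}g=(1+k)\big(\tfrac12-m(q)\big).
\]
So $m(q)$ runs continuously from $0$ to $\frac12$. It is strictly increasing: the series shows that $g$ is non-decreasing in $q$ if $\Delta>0$, and non-increasing in $q$ if $\Delta\le0$, in which case the last integral is strictly decreasing. This proves existence and uniqueness.

The first equation also gives $\rho_m\le\|\xi\|_\infty+\frac12\|K\|_\infty$. Finally, $\int_{|x|>q}\min\{\rho,\xi\}\le\int_Ih\to0$ as $m\to\frac12$, which forces $q\to\iota$.
\end{proof}

\end{document}
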